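\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem*{remark}{Remark}

\newcommand{\spm}{\{-1,1\}}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Vr}{\mathrm{Vr}}
\newcommand{\Search}{\textsc{Search}}
\newcommand{\tail}{\overline{\Phi}}
\newcommand{\mn}{\medskip\noindent}

\title{Random Bisection, Dyadic Persistence, and\\ Monotonicity Testing of Halfspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(x)=\one(a\cdot x>\theta)$ be an unknown halfspace on $\spm^n$, with arbitrary real weights.

We show that $\mathrm{poly}(1/\eps)\cdot\log n$ adaptive queries suffice to decide, with one-sided error, whether $f$ is monotone or $\eps$-far from monotone. Hence, for every small fixed $\eps$, the query complexity of this problem is $\Theta(\log n)$. A logarithmic bound was proved by Belovs and Blais for regular halfspaces, and a polylogarithmic bound by Chen, Servedio, Tan, and Waingarten for general ones.

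The tester performs binary search along a random path. We prove that if resampling a set of coordinates changes $f$ with probability at least $\eps$, then the search ends in that set with probability at least $\eps^{O(1)}$, whatever the dimension and the weights.

Our main tool is a persistence estimate for weighted random walks observed at dyadic times, which we obtain by averaging over the threshold.
\end{abstract}

\section{Introduction}

A function $f\colon\spm^n\to\{0,1\}$ is \emph{monotone} if changing a coordinate from $-1$ to $1$ never decreases it. It is \emph{$\eps$-far from monotone} if it differs from every monotone function on at least an $\eps$ fraction of the cube. A \emph{monotonicity tester} queries $f$ and tells these two cases apart with probability at least $2/3$. It has \emph{one-sided error} if it never rejects a monotone function.

The problem was introduced by Goldreich, Goldwasser, Lehman, Ron, and Samorodnitsky~\cite{GGLRS}. For general functions, $\widetilde O(\sqrt n/\eps^2)$ queries suffice by a theorem of Khot, Minzer, and Safra~\cite{KMS}, and polynomially many are needed even by adaptive testers~\cite{BB,CWX}.

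In this paper $f$ is promised to be a \emph{halfspace}, that is, $f(x)=\one(a\cdot x>\theta)$ for some $a\in\mathbb R^n$ and $\theta\in\mathbb R$. We determine how the number of queries grows with $n$.

\subsection{Testing monotonicity of halfspaces}

Halfspaces are the hard instances in the non-adaptive lower bounds of Chen, Servedio, and Tan~\cite{CST} and of Chen, De, Servedio, and Tan~\cite{CDST}. The latter show that for every $c>0$ there is $\eps_0>0$ at which non-adaptive testers need $\Omega(n^{1/2-c})$ queries, even for halfspaces. As a consequence, adaptive testers need $\Omega(\log n)$ queries.

Belovs and Blais~\cite{BB} matched this logarithmic bound for \emph{regular} halfspaces, those with $\max_j|a_j|=O(\|a\|_2/\sqrt n)$, by a randomized bisection algorithm. Chen, Servedio, Tan, and Waingarten~\cite{CSTW} removed the regularity assumption. Their algorithm has many stages and makes $\mathrm{poly}(\log n,1/\eps)$ queries, with a large power of $\log n$. This left open whether $O(\log n)$ queries suffice for all halfspaces. We show that they do.

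\begin{theorem}\label{thm:test}
There is a universal constant $C$ such that for all $n\ge2$ and $0<\eps\le1/2$, monotonicity of halfspaces on $\spm^n$ can be tested with one-sided error using at most $\eps^{-C}\log n$ adaptive queries.
\end{theorem}

\begin{corollary}\label{cor:tight}
For every sufficiently small fixed $\eps>0$, the query complexity of testing monotonicity of halfspaces is $\Theta(\log n)$, with either one-sided or two-sided error.
\end{corollary}

The gain over~\cite{CSTW} is in the dependence on $n$. Our exponent $C$ is large, and we claim no improvement in the dependence on $\eps$.

\subsection{The coordinate found by random bisection}

The tester repeats the following variant of the bisection of Belovs and Blais.

\mn\textbf{The procedure $\Search(f,\delta)$.}
\begin{enumerate}
\item Choose $x\in\spm^n$ uniformly. Independently, declare each coordinate $j$ \emph{active} with probability $\delta$, and give it a uniform \emph{time} $U_j\in(0,1]$. Let $x(\tau)$ be obtained from $x$ by flipping the active coordinates with $U_j\le\tau$.
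\item If $f(x(0))=f(x(1))$, stop without output. Otherwise, start with the interval $(0,1]$.
\item While the current interval contains the times of at least two active coordinates, query $f(x(\tau))$ at its midpoint $\tau$, and keep the half whose endpoints have different values.
\item Output the unique active coordinate whose time lies in the current interval.
\end{enumerate}

The expected number of queries is $O(\log n)$. An output $j$ comes with an edge in direction $j$ on which $f$ changes, and this edge reveals the sign of $a_j$. So the question is whether the search can keep missing a significant set of negative weights. The \emph{variation} of $f$ on $T\subseteq[n]$ is
\[
\Vr_T(f)=\Pr[f(x)\ne f(x')],
\]
where $x$ is uniform and $x'$ is obtained from $x$ by resampling the coordinates in $T$.

\begin{theorem}\label{thm:search}
There are universal constants $C_1,C_2$ with the following property. Let $f$ be a halfspace, let $0<\eps\le1/2$, and let $T\subseteq[n]$ satisfy $\Vr_T(f)\ge\eps$. Then $\Search(f,\eps^{C_1})$ outputs an element of $T$ with probability at least $\eps^{C_2}$.
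\end{theorem}

Note that $T$ may account for almost none of the edges on which $f$ changes. For example, take $\theta=0$, let $T$ consist of $\sqrt n$ coordinates of weight $-n^{-1/4}$, and give the others weight $n^{-1/2}$. Then $\Vr_T(f)=\Omega(1)$, but only an $O(n^{-1/4})$ fraction of these edges have their direction in $T$. The proof shows that the search nevertheless finds such a coordinate with probability at least of the order of its \emph{squared} weight.

\subsection{Persistence at dyadic times}

Suppose that $\|a\|_2=1$ and that $f$ changes when the path flips coordinate $i$. The search ends at $i$ if it takes the correct turn at every query. About $t=\log_2(1/a_i^2)$ turns are in doubt, since after that many halvings $a_i$ dominates the rest of the interval. We need them all to be correct with probability of order $2^{-t/2}$. As $t$ can be as large as $\log_2 n$, losing even a small constant factor per turn would cost a power of $n$.

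To state the estimate, let $S(\tau)=\frac12(a\cdot x(\tau)-a\cdot x)$. Let $V$ be an independent uniform point of $(0,1]$, and let $(\alpha_r,\beta_r]$ be the dyadic interval of length $2^{-r}$ that contains $V$.

\begin{theorem}\label{thm:persist}
There are universal constants $c,C>0$ with the following property. Suppose that $\|a\|_2\le1$ and $\sum_{j:|a_j|\le u}a_j^2\ge\kappa$, where $u>0$ and $0<\kappa\le1/2$. If $\delta\le c\kappa$ and $\delta2^{-t}\ge\kappa u^2$, then
\[
\Pr\big[S(\alpha_r)\le S(\alpha_t)\text{ and }S(\beta_r)\ge S(\beta_t)\text{ for all }r\le t\big]\ \ge\ \kappa^C\,2^{-t/2}.
\]
\end{theorem}

The exponent $1/2$ comes from an exact identity. If the search is run on one path for all thresholds at once, then every threshold between the initial and final values ends up in exactly one dyadic interval of each length. We use the identity to cross, at constant cost, any range of scales in which large jumps carry little of the variance. Outside such ranges a fixed fraction of the variance is used up, and this can happen only $O(\log(1/\kappa))$ times.

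\subsection{Organization of the paper}

Section~\ref{sec:conv} lists the notation and the known inequalities that we need. Section~\ref{sec:walks} contains the basic properties of the walk $S$, including the identity above. We prove Theorem~\ref{thm:persist} in Section~\ref{sec:persist} and Theorem~\ref{thm:search} in Section~\ref{sec:search}. The tester is analyzed in Section~\ref{sec:test}.

\section{Conventions and Known Inequalities}\label{sec:conv}

\noindent\textbf{1.} The \emph{mass} of a set $B$ of coordinates is $\sum_{j\in B}a_j^2$. The \emph{influence} $I_i(f)$ is the probability that flipping coordinate $i$ of a uniform point changes $f$. Thus $\Vr_{\{i\}}(f)=I_i(f)/2$, and the triangle inequality gives $\Vr_{A\cup B}(f)\le\Vr_A(f)+\Vr_B(f)$.

\mn\textbf{2.} Negating a coordinate changes neither the variations nor the distribution of the output of $\Search$. So in Sections~\ref{sec:walks}--\ref{sec:search} we assume that $a_j\ge0$ for all $j$.

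\mn\textbf{3.} We write $y_+=\max(y,0)$, and $\tail(y)$ for the probability that a standard Gaussian exceeds $y$. We often use that adding an independent symmetric variable to $X$ reduces $\Pr[X>y]$ by a factor of at most $2$.

\mn\textbf{4.} (Berry--Esseen; see~\cite{She}.) If $X$ is a sum of independent mean-zero variables bounded by $h$ in absolute value, and $\E X^2=v^2>0$, then for all $y$,
\begin{equation}\label{eq:BE}
\big|\Pr[X>y]-\tail(y/v)\big|\le h/v.
\end{equation}

\noindent\textbf{5.} (Kolmogorov--Rogozin; see~\cite{Ess}.) For all $\theta$ and $\lambda>0$,
\begin{equation}\label{eq:KR}
\Pr\big[|a\cdot x-\theta|\le\lambda\big]\le O(\lambda)\cdot\Big(\sum_j\min(a_j^2,\lambda^2)\Big)^{-1/2}.
\end{equation}

\noindent\textbf{6.} (Peres~\cite{Per}.) If $g$ is a halfspace, $y$ is uniform, and $y'$ is obtained by flipping each coordinate of $y$ independently with probability $p\le1/2$, then
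\begin{equation}\label{eq:Peres}
\Pr[g(y)\ne g(y')]=O(\sqrt p).
\end{equation}

\noindent\textbf{7.} (Keller and Klein~\cite[Theorem~6.4]{KK}.) Suppose that $\|a\|_2=1$, $m\ge\max_j|a_j|$ and $t\ge-m$. With $q=\min(1/2,\Pr[a\cdot x>t])$, we have
$\Pr[a\cdot x\in(t,t+2m]]=\Theta\big(q\min(1,m\sqrt{\log(1/q)})\big)$.
It follows that for a universal $c_0\in(0,1)$ and every real $z$,
\begin{equation}\label{eq:KK}
\Pr\big[a\cdot x\in(z-m,z+m]\big]\ge c_0\min(1,m)\Pr\big[a\cdot x>|z|\big].
\end{equation}
For $z\ge0$, take $t=z-m$. For $z<0$, use symmetry and let $t$ increase to $|z|-m$.

\section{Sparse Walks}\label{sec:walks}

Let $P$ be a finite set of coordinates with weights $a_j\ge0$, and let $0<\pi\le1/2$. Independently, give each $j\in P$ a uniform sign $x_j$ and a uniform time $U_j\in(0,1]$, and make it active with probability $\pi$. The \emph{sparse walk of rate $\pi$} is
\[
S(\tau)=-\sum_{j\text{ active},\ U_j\le\tau}a_jx_j .
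\]
It comes with an independent uniform point $V\in(0,1]$ and the dyadic intervals $J_r=(\alpha_r,\beta_r]\ni V$ of length $2^{-r}$. We refer to $r$ as the \emph{level}.

\subsection{Restarting the walk}

A coordinate is \emph{outer} at level $r$ if it is active and its time is not in $J_r$. All other coordinates of $P$ form the \emph{pool} at level $r$. Let $\mathcal F_r$ be generated by $J_r$ and by the outer coordinates with their times and signs. Define
\begin{align*}
Z_r&=S(\beta_r)-S(\alpha_r),\\
D_r&=\max_{k\le r}\big(S(\alpha_k)-S(\alpha_r)\big)+\max_{k\le r}\big(S(\beta_r)-S(\beta_k)\big),\\
Q_r&=|S(\alpha_r)|+|S(1)-S(\beta_r)|+\Big(\sum_{j\text{ outer at level }r}a_j^2\Big)^{1/2}.
\end{align*}
The \emph{defect} $D_r$ and the \emph{size} $Q_r$ are nonnegative and $\mathcal F_r$-measurable. The event in Theorem~\ref{thm:persist} is $\{D_t=0\}$.

Conditionally on $\mathcal F_r$, the coordinates of the pool are independent and have uniform signs. Each of them is active with probability
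\begin{equation}\label{eq:rate}
\pi_r=\frac{\pi2^{-r}}{1-\pi+\pi2^{-r}},\qquad\text{where}\qquad \pi2^{-r}\le\pi_r\le\min(\pi,2\pi2^{-r}).
\end{equation}
The active times and $V$ are independent and uniform in $J_r$. Hence the increments of $S$ in $J_r$ form, after rescaling time, a sparse walk of rate $\pi_r$ on the pool. We call it the walk \emph{restarted at level $r$}. If $D'$ and $Q'$ are its defect and size, then the definitions give
\begin{equation}\label{eq:concat}
D_r=D'_k=0\ \Longrightarrow\ D_{r+k}=0,\qquad\text{and}\qquad Q_{r+k}\le Q_r+Q'_k .
\end{equation}

A single level can always be crossed at constant cost.

\begin{lemma}\label{lem:short}
If $P$ has mass at most $1$, then $\Pr[D_1=0,\ Q_1\le8\sqrt\pi]\ge1/4$.
\end{lemma}
\begin{proof}
We have $D_1=0$ exactly when the increment of $S$ over the half that misses $V$ is nonnegative. By symmetry, this has probability at least $1/2$. Also, $\E Q_1\le2\sqrt\pi$, so $\Pr[Q_1>8\sqrt\pi]\le1/4$.
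\end{proof}

\subsection{Averaging over the threshold}

Averaging over the threshold is used in~\cite[Section~5]{KK} to bound influences from below. For binary search it gives an equality.

\begin{lemma}\label{lem:identity}
For every $r\ge0$ and every event $\mathcal A$ determined by the signs, the times and the active set,
\[
\E\big[(Z_r-D_r)_+\one_{\mathcal A}\big]=2^{-r}\,\E\big[S(1)_+\one_{\mathcal A}\big].
\]
\end{lemma}
\begin{proof}
Fix the walk. For a dyadic interval $J$, let $L(J)$ be the maximum of $S$ over the left endpoints of $J$ and its dyadic ancestors. Let $R(J)$ be the minimum of $S$ over their right endpoints. Attach to $J$ the possibly empty set of thresholds $[L(J),R(J))$.

If $S$ takes the value $y$ at the midpoint of $J$, then the two halves of $J$ receive $[L(J),\min(R(J),y))$ and $[\max(L(J),y),R(J))$. These sets partition the set attached to $J$. By induction, the sets at level $r$ partition $[0,S(1))$, so their lengths add up to $S(1)_+$. Finally, $Z_r-D_r=R(J_r)-L(J_r)$, and $J_r$ is uniform among the $2^r$ intervals of level $r$.
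\end{proof}

\section{Persistence at Dyadic Times}\label{sec:persist}

In this section we prove Theorem~\ref{thm:persist}. We first treat walks whose large jumps carry little variance, and then cut a general walk into such pieces.

\subsection{Crossing many levels at constant cost}

\begin{lemma}\label{lem:long}
There are universal constants $\eta,c_1\in(0,1/4)$ and $K_1$ with the following property. Consider a sparse walk of rate $\pi\le\eta$, an integer $\Delta\ge2$, and a partition $P=B\cup H$. Put $s^2=\pi\sum_{j\in B}a_j^2$, and suppose that $s>0$ and
\[
\max_{j\in B}a_j\le\eta2^{-\Delta/2}s,\qquad \pi\sum_{j\in H}\min(a_j^2,s^2)\le\eta s^2 .
\]
Then $\Pr[D_\Delta=0,\ Q_\Delta\le K_1s]\ge c_12^{-\Delta/2}$.
\end{lemma}

\begin{proof}
The constants in the proof do not depend on $\eta$, which is chosen last. Rescale so that $s=1$. With probability at least $1-\eta$, no coordinate of $H$ of weight greater than $1$ is active. At the cost of a factor $2$ we may therefore delete these coordinates, and assume that
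\[
\pi\sum_{j\in B}a_j^2=1,\qquad\pi\sum_{j\in H}a_j^2\le\eta,\qquad \E S(1)^2\le2 .
\]
Call a level \emph{rich} if its pool contains at least half of the mass $1/\pi$ of $B$. The active part of $B$ has mass with mean $1$ and variance at most $\eta^22^{-\Delta}$. As $1/(2\pi)\ge2$, Chebyshev's inequality shows that a given level fails to be rich with probability at most $2^{-\Delta}$.

\mn\textbf{Step 1: The defect is rarely small.} We show that
\[
A=\sup\big\{\Pr[D_r\le y]/y\ :\ 0\le r\le\Delta,\ y\ge2^{-r/2}\big\}
\]
is bounded by a universal constant $A_0$. Clearly $A$ is finite, and the ratio is at most $1$ for $y\ge1$. So let $2^{-r/2}\le y<1$, and choose $k\le r$ with $2^{-k}\le y^2<2\cdot2^{-k}$.

Condition on $\mathcal F_k$, and suppose that level $k$ is rich. The contribution of $B$ to $Z_k$ has variance at least $2^{-k}/2\ge y^2/4$, and its summands are bounded by $\eta y$. The contribution of $H$ is independent and symmetric. By~\eqref{eq:BE}, for small $\eta$ we have $Z_k>129y$ with conditional probability at least $c_2=\tail(258)/4$. Hence Lemma~\ref{lem:identity} gives
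\[
c_2y\Pr[D_k\le128y,\ k\text{ is rich}]\le2^{-k}\E S(1)_+\le y^2 .
\]
Since $2^{-\Delta}\le y$, it follows that
\begin{equation}\label{eq:coarse}
\Pr[D_k\le128y]\le(1+1/c_2)\,y .
\end{equation}

Now put $W=Z_k-Z_r$. From the definitions, $D_k\le D_r+W$, and by~\eqref{eq:rate}, $\E[W^2\mid\mathcal F_k]\le4\cdot2^{-k}\le4y^2$. Let $m\ge0$. If $D_r\le y$ and $128\cdot2^my<D_k\le256\cdot2^my$, then $W>64\cdot2^my$. Using the definition of $A$ at level $k$, and Chebyshev's inequality conditionally on $\mathcal F_k$, we obtain
\[
\Pr[D_r\le y,\ D_k>128y]\le\sum_{m\ge0}256\cdot2^mAy\cdot\frac{4}{(64\cdot2^m)^2}=\frac{Ay}{2}.
\]
Together with~\eqref{eq:coarse}, this yields $A\le A_0:=2+2/c_2$.

\mn\textbf{Step 2: The defect is small often enough.} Put $r=\Delta-2$ and $z=2^{-r/2}$. Let $\mathcal A$ be the event that $\max_\tau|S(\tau)|\le40$ and the active coordinates have mass at most $40^2$. By the inequalities of Kolmogorov and Markov, $\mathcal A$ fails with probability at most $1/400$.

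By Jensen's inequality, $\E S(1)_+$ can only decrease when $H$ is removed. Thus~\eqref{eq:BE} gives $\E S(1)_+\ge\int_0^3(\tail(y)-\eta)\,dy\ge1/3$. Lemma~\ref{lem:identity} and Cauchy--Schwarz now imply
\begin{equation}\label{eq:total}
\E\big[(Z_r-D_r)_+\one_{\mathcal A}\big]\ge\Big(\frac13-\frac{\sqrt2}{20}\Big)z^2\ge\frac{z^2}4 .
\end{equation}

We claim that large values of $Z_r$ contribute little to~\eqref{eq:total}. Let $Z'=Z'_B+Z'_H$ be the endpoint of a sparse walk of rate $\pi_r$ on all of $P$, split into its contributions from $B$ and $H$. Given $\mathcal F_r$, we obtain a copy of $Z'$ by adding an independent symmetric variable to $Z_r$. So $\Pr[Z_r>y\mid\mathcal F_r]\le2\Pr[Z'>y]$ for all $y$. For $M\ge1$ and $y_m=2^mMz$, Step~1 gives
\begin{align*}
\E\big[(Z_r-D_r)_+\one(Z_r>Mz)\big]
&\le\sum_{m\ge0}2y_m\Pr[D_r\le2y_m,\ Z_r>y_m]\\
&\le8A_0\sum_{m\ge0}y_m^2\Pr[Z'>y_m]\ \le\ 11A_0\,\E\big[Z'^2\one(Z'>Mz)\big].
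\end{align*}
We have $\E (Z'_H)^2\le2\eta z^2$ and $\E (Z'_B)^4\le3(2z^2)^2+2\eta^2z^4\le14z^4$. As $Z'\le2\max(Z'_B,Z'_H)$,
\[
\E\big[Z'^2\one(Z'>Mz)\big]\le4\,\E (Z'_H)^2+\frac{16\,\E (Z'_B)^4}{M^2z^2}\le\Big(8\eta+\frac{224}{M^2}\Big)z^2 .
\]
Fix $M$ large in terms of $A_0$. Then, for small $\eta$, the event $Z_r>Mz$ contributes at most $z^2/8$ to~\eqref{eq:total}.

Off this event, $(Z_r-D_r)_+\le Mz\cdot\one(D_r\le Mz)$. Hence $\Pr[D_r\le Mz,\ \mathcal A]\ge z/(8M)$. On $\mathcal A$ we have $Q_r\le160$, and level $r$ is rich provided that $\eta\le1/3200$. We conclude that
\begin{equation}\label{eq:almost}
\Pr[D_r\le Mz,\ Q_r\le160,\ r\text{ is rich}]\ge\frac z{8M}.
\end{equation}

\noindent\textbf{Step 3: Two more levels remove the defect.} Condition on $\mathcal F_r$, inside the event in~\eqref{eq:almost}. With probability $1/2$, the interval $J_\Delta$ is one of the two middle quarters of $J_r$. In this case $\alpha_{r+1}\in\{\alpha_r,\alpha_\Delta\}$ and $\beta_{r+1}\in\{\beta_r,\beta_\Delta\}$. Therefore $D_\Delta=0$ as soon as $S$ increases by more than $Mz$ over each of the intervals $(\alpha_r,\alpha_\Delta]$ and $(\beta_\Delta,\beta_r]$.

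Fix such a quarter. In either of the two intervals, the active coordinates of $B$ have mass with mean $\mu\ge z^2/8$ and variance at most $\eta^2z^2\mu$. For small $\eta$, both masses are at least $z^2/16$ with probability at least $1/2$. Given the active set and the times, the two increments are independent. By~\eqref{eq:BE} and symmetry, each then exceeds $Mz$ with probability at least $\frac12(\tail(4M)-4\eta)\ge\frac14\tail(4M)$.

Thus $D_\Delta=0$ with conditional probability at least a universal $c_3>0$. The size of the restarted walk satisfies $\E Q'_2\le6z\le6$, so it exceeds $12/c_3$ with probability at most $c_3/2$. The lemma follows from~\eqref{eq:concat} and~\eqref{eq:almost}, with $K_1=160+12/c_3$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:persist}}

We prove the following stronger form, which also bounds the size.

\begin{proposition}\label{prop:persist}
There are universal constants $c_4>0$ and $K_2$ with the following property. Suppose that $P$ has mass at most $1$, and that its coordinates of weight at most $u$ have mass at least $\kappa$, where $0<\kappa\le1/2$. Consider a sparse walk of rate $\delta\le c_4\kappa$. If $t=0$ or $\delta2^{-t}\ge\kappa u^2$, then
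\[
\Pr\big[D_t=0,\ Q_t\le K_2\sqrt\delta\,\big]\ge\kappa^{K_2}2^{-t/2}.
\]
\end{proposition}

\begin{proof}
The case $t=0$ is trivial. Write $\delta_r=\delta2^{-r}$ and $\sigma(y)^2=\sum_{j\in P}\min(a_j^2,y^2)$. Call a level $r\le t$ \emph{early} if $\delta_r\ge u^2/\kappa$. At most $2\log_2(1/\kappa)+1$ levels $r\le t$ are not early.

The function $\sigma(y)^2/y^2$ is continuous and non-increasing, tends to $0$, and is at least $\kappa/u^2$ at $y=u$. So for an early level $r$ there is a largest $u_r\ge u$ such that
\[
u_r^2=\delta_r\sigma_r^2,\qquad\text{where }\sigma_r=\sigma(u_r).
\]
Both $u_r$ and $\sigma_r$ are non-increasing in $r$, and $\kappa\le\sigma_r^2\le1$.

Let $\eta$ be as in Lemma~\ref{lem:long}. Put $\eta'=\eta/11$, and fix a positive integer $K$ with $2^{(3-K)/2}\le\eta$. Group the early levels into \emph{runs} according to the value of $\lfloor\ln(\sigma_r^{-2})/\eta'\rfloor$. There are $O(\log(1/\kappa))$ runs, and each is an interval of levels.

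We pass from level $0$ to level $t$ in steps. For each run $[r,r']$ with $r'-r\ge K+2$, we make one \emph{long step} from $r$ to $r'-K$. All other steps have length one. The total number of steps is $O(\log(1/\kappa))$. Put $K'=\max(12,2K_1)$. A step of length $\Delta$ from level $r$ \emph{succeeds} if the walk restarted at $r$ has $D'_\Delta=0$ and $Q'_\Delta\le K'\sqrt{\delta_r}$. If all steps up to level $r$ succeed, then by~\eqref{eq:concat},
\begin{equation}\label{eq:invariant}
D_r=0\qquad\text{and}\qquad Q_r\le K'\sum_{k\ge0}\sqrt{\delta_k}\le4K'\sqrt\delta .
\end{equation}
It suffices to show that, conditionally on $\mathcal F_r$ and on the success of the earlier steps, a step of length $\Delta$ succeeds with probability at least $c_12^{-\Delta/2}$. Indeed, the product of these bounds is $\kappa^{O(1)}2^{-t/2}$.

The restarted walk has rate $\pi_r\in[\delta_r,2\delta_r]$. For steps of length one, the required bound is Lemma~\ref{lem:short}. Consider the long step of a run $[r,r']$, so that $\Delta=r'-r-K$. Let $H_0=\{j:a_j>2u_{r'}\}$ and $B_0=P\setminus H_0$. As $u_r\ge2u_{r'}$, every $j\in H_0$ satisfies $\min(a_j^2,u_{r'}^2)\le\frac14\min(a_j^2,u_r^2)$. Hence
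\begin{equation}\label{eq:heavy}
\sum_{j\in H_0}\min(a_j^2,u_r^2)\le\tfrac43(\sigma_r^2-\sigma_{r'}^2)\le\tfrac43\eta'\sigma_r^2 .
\end{equation}
In particular, the mass of $B_0$ lies between $\frac34\sigma_r^2$ and $\sigma_r^2$.

Let $B$ and $H$ be the intersections of $B_0$ and $H_0$ with the pool at level $r$. Choose $c_4\le\min(\eta,1/(8K')^2)$. Then $\pi_r\le\eta$, and by~\eqref{eq:invariant} the outer coordinates have mass at most $\kappa/4\le\sigma_r^2/4$. So $s^2=\pi_r\sum_{j\in B}a_j^2$ satisfies $u_r^2/2\le s^2\le2u_r^2$. Using~\eqref{eq:heavy}, we get
\[
\pi_r\sum_{j\in H}\min(a_j^2,s^2)\le\tfrac{16}3\eta'u_r^2\le\eta s^2,
\qquad
\max_{j\in B}a_j\le2u_{r'}\le2\cdot2^{-(\Delta+K)/2}u_r\le\eta2^{-\Delta/2}s .
\]
Thus Lemma~\ref{lem:long} applies to the restarted walk. Since $K_1s\le K_1\sqrt{2\delta_r}\le K'\sqrt{\delta_r}$, the step succeeds with probability at least $c_12^{-\Delta/2}$.
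\end{proof}

\section{The Coordinate Found by Random Bisection}\label{sec:search}

In this section we prove Theorem~\ref{thm:search}. Proposition~\ref{prop:persist} will lead the search into a short interval around the time of a chosen coordinate. We first show how the search finishes from there.

\subsection{Isolating a coordinate}

The next lemma is a union bound of the kind used for path testers in~\cite{KMS,CS}.

\begin{lemma}\label{lem:isolate}
There is a universal constant $K_3\ge1$ with the following property. Let $g$ be a halfspace with nonnegative weights on the coordinates $P\cup\{i\}$, where $i\notin P$. Consider a sparse walk of rate $\pi$ on $P$. Let $y(\tau)$ be the path on which each $j\in P$ starts at $x_j$ and, if active, is flipped at time $U_j$, while coordinate $i$ changes from $-1$ to $1$ at time $V$. Then
\[
\Pr\big[g(y(\alpha_r))=0\text{ and }g(y(\beta_r))=1\text{ for all }r\ge0\big]\ge I_i(g)-K_3\sqrt\pi .
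\]
\end{lemma}
\begin{proof}
Condition on $V$. Let $y^-$ and $y^+$ be obtained from $y(V)$ by setting coordinate $i$ to $-1$ and to $1$. The restriction of $y(V)$ to $P$ is uniform, so $g(y^-)=0$ and $g(y^+)=1$ with probability $I_i(g)$.

The point $y(\alpha_r)$ arises from $y^-$ by flipping each coordinate of $P$ independently with probability $\pi(V-\alpha_r)\le\pi2^{-r}$. Applying~\eqref{eq:Peres} with coordinate $i$ fixed, we get $\Pr[g(y(\alpha_r))\ne g(y^-)]=O(\sqrt{\pi2^{-r}})$. The same holds for $y(\beta_r)$ and $y^+$. Summing over $r$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:search}}

We recall the statement.

\mn\textbf{Theorem~\ref{thm:search}.} If $f$ is a halfspace and $\Vr_T(f)\ge\eps$, where $0<\eps\le1/2$, then $\Search(f,\eps^{C_1})$ outputs an element of $T$ with probability at least $\eps^{C_2}$.

\begin{proof}
Let $K_4\ge1$ be a sufficiently large universal constant, and put
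\[
\lambda=\sqrt{2\ln(16/\eps)},\qquad \Lambda^2=1+\frac{K_4\lambda^2}{\eps^2},\qquad p=\tail(2\lambda+6),\qquad k=\Big\lceil\frac{16\Lambda^2}{p^2}\Big\rceil,
\]
\[
\gamma=\frac{c_0\eps p}{32},\qquad\kappa=\min\Big(\frac1{2\Lambda^2},\Big(\frac\gamma{4K_3}\Big)^2\Big).
\]
These numbers depend only on $\eps$, and each lies between $\eps^{O(1)}$ and $\eps^{-O(1)}$. So we may choose a universal $C_1$ such that $\delta=\eps^{C_1}$ satisfies
\begin{equation}\label{eq:delta}
K_3\sqrt\delta\le\frac\eps{2k},\qquad\delta\le c_4\kappa,\qquad\delta\Lambda^2\le\frac12,\qquad K_2\Lambda\sqrt\delta\le\sqrt{\eps/8}.
\end{equation}

For a coordinate $i$, let $\mathcal E_i$ be the event that $i$ is active and $x_i=-1$. It has probability $\delta/2$. Conditionally on $\mathcal E_i$, the other coordinates form a sparse walk of rate $\delta$, with $V=U_i$. If
\begin{equation}\label{eq:route}
f(x(\alpha_r))=0\quad\text{and}\quad f(x(\beta_r))=1\qquad\text{for all }r\ge0,
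\end{equation}
then the search visits $J_0,J_1,\ldots$ and outputs $i$. We consider two cases.

\mn\textbf{Case 1: Some $i\in T$ has $I_i(f)\ge\eps/k$.} By Lemma~\ref{lem:isolate} and~\eqref{eq:delta}, the search outputs $i$ with probability at least $\frac\delta2\cdot\frac\eps{2k}=\eps^{O(1)}$.

\mn\textbf{Case 2: Every $i\in T$ has $I_i(f)<\eps/k$.} Remove from $T$ its $k$ heaviest coordinates, or all of them if $|T|\le k$. The remaining set $T'$ has $\Vr_{T'}(f)\ge\eps/2$. In particular, it has positive mass, and exactly $k$ coordinates were removed. Rescale $a$ and $\theta$ so that $T'$ has mass $1$.

\mn\emph{The weights.} Let $X=\sum_{j\notin T'}a_jx_j-\theta$, and let $Y,Y'$ be independent copies of $\sum_{j\in T'}a_jx_j$. Resampling $T'$ can change $f$ only if $|X|\le\max(|Y|,|Y'|)$. Hoeffding's inequality gives $\Pr[|Y|>\lambda]\le\eps/8$, and therefore
\begin{equation}\label{eq:X}
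\Pr[|X|\le\lambda]\ge\eps/4 .
\end{equation}
By~\eqref{eq:KR} and the choice of $K_4$, it follows that $\sum_{j=1}^n\min(a_j^2,\lambda^2)\le\Lambda^2$.

Call $j$ \emph{big} if $a_j>\lambda$. There are at most $\Lambda^2$ big coordinates, none of them is in $T'$, and the other coordinates have mass at most $\Lambda^2$. Moreover, each of the $k$ removed coordinates is at least as heavy as every element of $T'$. Hence
\begin{equation}\label{eq:regular}
\max_{j\in T'}a_j\le\Lambda/\sqrt k\le p/4 .
\end{equation}
Order $T'$ by decreasing weight. Let $G$ be the shortest initial segment of mass at least $1/4$, and let $B=T'\setminus G$. By~\eqref{eq:regular}, the mass of $G$ is at most $1/2$, so that of $B$ is at least $1/2$. We will show that for every $i\in G$,
\begin{equation}\label{eq:goal}
\Pr[\Search(f,\delta)\text{ outputs }i]\ge\eps^{O(1)}a_i^2 .
\end{equation}
Summing over $G$ then proves the theorem.

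\mn\emph{Reaching a short interval.} Fix $i\in G$. Condition on $\mathcal E_i$ and on no big coordinate being active. By~\eqref{eq:delta}, this has probability at least $\delta/4$. Let $P$ be the set of coordinates other than $i$ that are not big, and consider the sparse walk on $P$.

Put $u=a_i/\Lambda$. Let $t$ be the largest nonnegative integer with $\delta2^{-t}\ge\kappa u^2$, or $t=0$ if there is none. In both cases,
\begin{equation}\label{eq:t}
2^{-t/2}\ge\sqrt\kappa\,a_i/\Lambda\qquad\text{and}\qquad\pi_t\le2\delta2^{-t}\le4\kappa a_i^2 .
\end{equation}
All weights in $B$ are at most $a_i$. So Proposition~\ref{prop:persist} applies to the weights $a_j/\Lambda$. Returning to the weights $a_j$ and using~\eqref{eq:delta}, we get
\begin{equation}\label{eq:reach}
\Pr\big[D_t=0,\ Q_t\le\sqrt{\eps/8}\,\big]\ge\kappa^{K_2+1/2}a_i/\Lambda .
\end{equation}
Condition on $\mathcal F_t$, inside this event. The outer coordinates are constant during $J_t$. Let $g$ be the halfspace obtained from $f$ by fixing them to these values.

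\mn\emph{The influence of $i$ on $g$.} We claim that $I_i(g)\ge\gamma a_i$. Write the affine form that defines $g$ as
\[
a_ix_i+Y_B+X',\qquad X'=X_0+Y_G+b .
\]
Here $Y_B$ and $Y_G$ are the sums over the unfixed coordinates of $B$ and of $G\setminus\{i\}$. The term $X_0$ is $X$ with the outer coordinates omitted, and $b$ is the constant contribution of all outer coordinates. Thus $b=S(\alpha_t)-(S(1)-S(\beta_t))$, and $|b|\le Q_t\le1$.

The outer coordinates have mass at most $\eps/8$. With fresh uniform signs on them, Chebyshev's inequality gives $\Pr[|X-X_0|>1]\le\eps/8$. So by~\eqref{eq:X}, $\Pr[|X_0|\le\lambda+1]\ge\eps/8$. Independently, $|Y_G|\le1$ with probability at least $1/2$. Hence
\[
\Pr[|X'|\le\lambda+3]\ge\eps/16 .
\]
The variance $v^2$ of $Y_B$ lies in $[1/4,1]$. By~\eqref{eq:BE} and~\eqref{eq:regular}, $\Pr[Y_B>\lambda+3]\ge p/2$. For each value of $X'$, apply~\eqref{eq:KK} to $Y_B/v$ with $m=a_i/v$. As $\min(1,m)\ge a_i$, we obtain
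\[
I_i(g)=\Pr\big[Y_B+X'\in(-a_i,a_i]\big]\ge\frac\eps{16}\cdot c_0a_i\cdot\frac p2=\gamma a_i .
\]

\noindent\emph{Finishing the search.} The big coordinates are uniform, independent of the walk, and constant along the path. For each of their values, apply Lemma~\ref{lem:isolate} to the corresponding restriction of $g$ and to the walk restarted at level $t$. Averaging, and using~\eqref{eq:t}, we see that the conditions in~\eqref{eq:route} hold for all $r\ge t$ with conditional probability at least
\[
I_i(g)-K_3\sqrt{\pi_t}\ge\gamma a_i-2K_3\sqrt\kappa\,a_i\ge\gamma a_i/2 .
\]
Since $D_t=0$, for $r<t$ we have $a\cdot x(\alpha_r)\le a\cdot x(\alpha_t)$ and $a\cdot x(\beta_r)\ge a\cdot x(\beta_t)$. So the conditions for $r<t$ follow from those for $r=t$. Combining this with~\eqref{eq:reach}, the search outputs $i$ with probability at least
\[
\frac\delta4\cdot\frac{\kappa^{K_2+1/2}a_i}\Lambda\cdot\frac{\gamma a_i}2 .
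\]
This is~\eqref{eq:goal}, and the proof is complete.
\end{proof}

\section{Testing Monotonicity of Halfspaces}\label{sec:test}

We now allow weights of both signs again.

\begin{proof}[Proof of Theorem~\ref{thm:test}]
The search makes more than $r$ halvings only if two of the times $U_j$ are within $2^{-r}$ of each other. This has probability at most $n^22^{-r}$. So one search makes at most $q=2\log_2n+O(1)$ queries in expectation.

The tester runs $N=\lceil2\eps^{-C_2}\rceil$ independent copies of $\Search(f,\eps^{C_1})$, and stops early if it has made $10Nq$ queries. It rejects if one of the searches ends with an edge that violates monotonicity, and accepts otherwise. A monotone function is never rejected.

Suppose that $f$ is a halfspace that is $\eps$-far from monotone, and let $T=\{j:a_j<0\}$. For $z\in\spm^T$, let $f_z(x)$ be the value of $f$ after the coordinates of $x$ in $T$ are replaced by $z$. Each $f_z$ is monotone, so
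\[
\Vr_T(f)=\E_z\Pr_x[f(x)\ne f_z(x)]\ge\eps .
\]
Every edge with direction in $T$ on which $f$ changes violates monotonicity. By Theorem~\ref{thm:search}, all $N$ searches miss $T$ with probability at most $e^{-2}$. By Markov's inequality, the tester stops early with probability at most $1/10$. Hence it rejects with probability at least $2/3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
The upper bound is Theorem~\ref{thm:test}. The lower bound is the known consequence of~\cite{CDST} mentioned in the introduction. For some $\eps_0>0$, non-adaptive testers for halfspaces with two-sided error need $\Omega(n^{1/3})$ queries. Once its random choices are fixed, an adaptive tester with $q$ queries can be simulated by fewer than $2^q$ non-adaptive queries. Thus $q=\Omega(\log n)$ for every $\eps\le\eps_0$.
\end{proof}

\begin{remark}
The optimal dependence on $\eps$ remains open. In particular, we do not know whether $O(\eps^{-2}\log n)$ queries suffice, or whether the product in Theorem~\ref{thm:test} can be replaced by a sum $O(\log n)+\mathrm{poly}(1/\eps)$.
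\end{remark}

\begin{thebibliography}{99}

\bibitem{BB} A.~Belovs and E.~Blais, \emph{A polynomial lower bound for testing monotonicity}, Proc. 48th STOC, 2016.

\bibitem{CS} D.~Chakrabarty and C.~Seshadhri, \emph{Adaptive Boolean monotonicity testing in total influence time}, Proc. 10th ITCS, 2019.

\bibitem{CDST} X.~Chen, A.~De, R.~A.~Servedio, and L.-Y.~Tan, \emph{Boolean function monotonicity testing requires (almost) $n^{1/2}$ non-adaptive queries}, Proc. 47th STOC, 2015.

\bibitem{CST} X.~Chen, R.~A.~Servedio, and L.-Y.~Tan, \emph{New algorithms and lower bounds for monotonicity testing}, Proc. 55th FOCS, 2014.

\bibitem{CSTW} X.~Chen, R.~A.~Servedio, L.-Y.~Tan, and E.~Waingarten, \emph{Adaptivity is exponentially powerful for testing monotonicity of halfspaces}, Proc. APPROX/RANDOM, 2017.

\bibitem{CWX} X.~Chen, E.~Waingarten, and J.~Xie, \emph{Beyond Talagrand functions: new lower bounds for testing monotonicity and unateness}, Proc. 49th STOC, 2017.

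\bibitem{Ess} C.-G.~Esseen, \emph{On the concentration function of a sum of independent random variables}, Z. Wahrsch. Verw. Gebiete \textbf{9} (1968), 290--308.

\bibitem{GGLRS} O.~Goldreich, S.~Goldwasser, E.~Lehman, D.~Ron, and A.~Samorodnitsky, \emph{Testing monotonicity}, Combinatorica \textbf{20} (2000), 301--337.

\bibitem{KK} N.~Keller and O.~Klein, \emph{Biased halfspaces, noise sensitivity, and local Chernoff inequalities}, Discrete Analysis 2019:13.

\bibitem{KMS} S.~Khot, D.~Minzer, and M.~Safra, \emph{On monotonicity testing and Boolean isoperimetric-type theorems}, SIAM J. Comput. \textbf{47} (2018), 2238--2276.

\bibitem{Per} Y.~Peres, \emph{Noise stability of weighted majority}, arXiv:math/0412377, 2004.

\bibitem{She} I.~G.~Shevtsova, \emph{An improvement of convergence rate estimates in the Lyapunov theorem}, Dokl. Math. \textbf{82} (2010), 862--864.

\end{thebibliography}

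\end{document}
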